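# Random access to middle levels Gray codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A middle levels Gray code runs cyclically through the bitstrings of length $2n+1$ and weight $n$ or $n+1$, flipping one bit per step. The known algorithms for such codes are sequential: the best of them advances by one bitstring in constant time, but needs exponential time to reach a typical position. We construct a middle levels Gray code in which the position of a given bitstring can be computed in time $O(n\log^3 n)$, and the bitstring at a given position in time $O(n\log^4 n)$. The same code can be generated from any starting point in constant worst-case time per bitstring, with $O(n)$ initialization time and space. All three bounds also hold for a Hamilton cycle in the odd graph.

## 1. Introduction

An ordering of a class of combinatorial objects raises three algorithmic tasks. *Generation* passes from one object to the next, *ranking* computes the position of a given object, and *unranking* computes the object at a given position. For the binary reflected Gray code, generation takes constant time per bitstring [BER76], and ranking and unranking take linear time. We refer to [Knu11, Müt23] for many other minimum-change orderings.

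The *weight* of a bitstring is its number of 1s. A *middle levels Gray code* is a cyclic ordering of the $2\binom{2n+1}{n}$ bitstrings of length $2n+1$ and weight $n$ or $n+1$ in which each step flips one bit. Havel [Hav83] and Buck and Wiedemann [BW84] conjectured that such an ordering always exists. Mütze proved this, and shorter proofs appear in [GMN18, Müt24].

**Theorem 1** ([Müt16]). *For all $n\ge1$ there is a middle levels Gray code.*

Mütze and Nummenpalo [MN18] gave the first efficient algorithm. It computes the $\ell$ bitstrings following a given one in time $O(n\ell+n^2)$. They later achieved time $O(\ell+n)$, and observed that buffering gives constant worst-case time per bitstring [MN20]. Merino, Mička and Mütze [MMM22] generate a code with cyclic symmetry in time $O(n)$ per bitstring. These algorithms reach a position only by visiting all earlier ones. To our knowledge, no middle levels Gray code was known to admit ranking or unranking in time polynomial in $n$.

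### 1.1. Our results

We solve both tasks in nearly linear time and keep the optimal bounds for generation. We work on a RAM with words of $\Theta(\log n)$ bits. All algorithms are deterministic and need no precomputed data depending on $n$.

**Theorem 2.** *For every $n\geq 1$ there is a middle levels Gray code $(x_0,\dots,x_{N-1})$ with the following properties, where indices are taken modulo $N$.*

1. *Given the bitstring $x_p$, after initialization in time $O(n)$, each of $x_{p+1},x_{p+2},\dots$ can be generated in worst-case time $O(1)$, using space $O(n)$.*
2. *Given $x_p$, the position $p$ can be computed in time $O(n\log^3 n)$.*
3. *Given $p$, the bitstring $x_p$ can be computed in time $O(n\log^4 n)$.*

In particular, for any $0\le j<N$, the $\ell$ bitstrings starting $j$ steps after a given one can be computed in time $O(\ell+n\log^4n)$. The bound from [MN20] is $O(\ell+n+j)$. Parts 2 and 3 are optimal up to polylogarithmic factors, since their input and output have $\Theta(n)$ bits. Our code is a new one, and we make no claim about ranking the codes of [MN18, MN20].

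The *odd graph* $O_n$ has the $n$-subsets of $\{1,\dots,2n+1\}$ as vertices, with disjoint sets adjacent. A step in this graph is specified by the unique element in neither set. Mütze, Nummenpalo and Walczak [MNW21] proved that $O_n$ is Hamiltonian for $n\ge3$. They asked for an algorithm that computes each step in constant time, with linear space and polynomial initialization time. We obtain one for a variant of their cycle.

**Theorem 3.** *For every $n\ge3$, the odd graph $O_n$ has a Hamilton cycle with properties 1–3 of Theorem 2.*

*Remark.* We use the cycle factor of Mütze, Standke and Wiechert [MSW18]. From [MNW21] we take the method of joining its cycles along a tree of flippable tuples, the triple $\tau_3$ below, and the idea of separating the Dyck words that start with $10$. We add two other tuples and build a different tree, for which positions along the Hamilton cycle have an explicit formula. To evaluate and invert this formula we adapt Ryabko's divide-and-conquer method of enumerative coding [Rya98], which Medvedeva [Med14] applied to Dyck words.

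### 1.2. Outline of this paper

Section 2 describes the Gray code and the algorithms. Section 3 proves their correctness, and Section 4 establishes the time and space bounds.

## 2. The algorithm

### 2.1. Basic definitions

*Bitstrings.* We write $\varepsilon$ for the empty string, $\overline x$ for the complement of $x$, and $\widetilde x$ for the reversal of $\overline x$. A *Dyck word* has equally many 1s and 0s, and no prefix with more 0s than 1s. Let $D$ be the set of Dyck words, let $D_k$ consist of those of length $2k$, and let $d_k:=|D_k|=\frac1{k+1}\binom{2k}k$. Every nonempty Dyck word is uniquely of the form $1u0v$ with $u,v\in D$.

*Graphs.* The middle levels graph $M_n$ has the bitstrings of length $2n+1$ and weight $n$ or $n+1$ as vertices, adjacent if they differ in one bit. Identifying each vertex with its complement gives $O_n$. We treat both graphs together. Let $G=M_n$ and $m=4n+2$, or let $G=O_n$ and $m=2n+1$. In both cases $G$ has $N=md_n$ vertices. We assume $n\geq3$, as the other two cases of Theorem 2 follow from Theorem 1 by table lookup.

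### 2.2. A cycle factor and flippable tuples

For $y\in D_k$ and $0\le t\le2k$ we define a bitstring $\langle y,t\rangle$ of length $2k$. Put $\langle\varepsilon,0\rangle:=\varepsilon$. For $y=1u0v$ and $b:=|u|+2$, put

$$
\langle y,t\rangle:=\begin{cases}
1\,\widetilde{\langle u,0\rangle}\,0\,\langle v,0\rangle&\text{if }t=0,\\
1\,\widetilde{\langle u,t-1\rangle}\,1\,\langle v,0\rangle&\text{if }0<t<b,\\
0\,\widetilde{\langle u,|u|\rangle}\,1\,\langle v,t-b\rangle&\text{if }t\ge b.
\end{cases}\tag{1}
$$

These strings form a path, and the positions flipped along it are given by

$$\pi(\varepsilon):=(),\qquad \pi(1u0v):=\big(b,\ b-\pi(u),\ 1,\ b+\pi(v)\big),\tag{2}$$

with arithmetic applied entrywise. These are the paths of [MSW18], indexed differently.

For $y\in D_n$ and $0\le t\le 2n$, let $[y,t]:=\langle y,t\rangle0$. In $M_n$ we also let $[y,2n+1+t]:=\overline{[y,t]}$. We will see that the cycles
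$$Z(y):=([y,0],\dots,[y,m-1])$$
partition the vertices of $G$. The direction of increasing $t$ is called *forward*.

We write $(y,t)$ for the edge between the vertices with indices $t-1$ and $t$, on the path or on the cycle, and call $t$ its *number*. The edge $(y,0)$ between $[y,m-1]$ and $[y,0]$ is the *marker* of $y$. For $1\le t\le|y|$, the *lower* and *upper* ends of $(y,t)$ are those of smaller and larger weight.

A *flippable tuple* is a cyclic sequence of edges of distinct paths such that, in one of the two reading directions, the lower end of each edge is adjacent to the upper end of the next. The edges giving these adjacencies are its *links*. *Flipping* the tuple replaces its edges by its links. For $w\in D$ we use

$$
\begin{aligned}
\tau_3(w)&:=\big((110w010,2),\ (11100w0,5),\ (11010w0,1)\big),\\
\tau_4(w)&:=\big((110w010,3),\ (11100w0,5),\ (11010w0,1),\ (1w01100,1)\big),\\
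\tau_5&:=\big((110010,2),\ (111000,5),\ (110100,1),\ (101100,2),\ (101010,4)\big).
\end{aligned}
$$

For bitstrings $p,q$ with $pq\in D$, the tuple $p\tau q$ arises from $\tau$ by replacing each edge $(y,t)$ by $(pyq,|p|+t)$.

A *spanning tree* of $X\subseteq D_k$ is a set of flippable tuples on words of $X$ such that no edge is used twice and the incidence graph between $X$ and the tuples is a tree.

### 2.3. The Hamilton cycle

Let $e_k:=(10)^k$ and, for $k\geq2$, let $f_k:=1100\,e_{k-2}$. Define
$$E_k:=\{e_k\}\ \ (k\le3),\qquad E_k:=10D_{k-1}\ \ (k\ge4),\qquad F_k:=D_k\setminus E_k.$$
Let $F'_k$ be a second copy of $F_k$. It will have the same spanning tree but a different order.

*Patterns.* A *hole of size $k$* is one of $D_k,F_k,F'_k$ with $k\ge3$. A *pattern* is a string of bits and holes whose bits form a Dyck word. It stands for the set of words obtained by filling each hole with one of its elements. Its *root* is obtained by filling $D_k$ with $e_k$, and $F_k$ and $F'_k$ with $f_k$. In a pattern, a one-element set stands for its element, and $E_k$ with $k\geq4$ stands for $10D_{k-1}$.

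For $k\ge3$ and $j:=k-1-i$, the set $D_k$ is partitioned into the *parts*

$$
\begin{aligned}
A_i&:=1E_i0E_j &&(0\le i\le k-1),\\
B_i&:=1F'_i0E_j &&(3\le i\le k-1), & B_2&:=1F_20D_{k-3},\\
C_i&:=1D_i0F_j &&(0\le i\le k-3,\ i\ne2), & C_2&:=1E_20F_{k-3}\quad(k\geq5).
\end{aligned}
$$

All parts are patterns, except $B_2$ for $k=5$. Their roots are $a_i:=1e_i0e_j$, $b_i:=1f_i0e_j$ and $c_i:=1e_i0f_j$. For $k\ge4$, the parts other than $A_0$ and $C_0$ partition $F_k$.

*The spanning tree.* We define a set $T(K)$ of tuples for every pattern $K$. It is empty if $K$ has no hole. If $K=pXq$ with first hole $X$, and $q_0$ arises from $q$ by filling its holes with their roots, then

$$T(K):=p\,T(X)\,q_0\ \cup\ \bigcup_{u\in X}T(puq).\tag{3}$$

For a hole $X$ of size $k$, the set $T(X)$ consists of $T(P)$ for all parts $P$ of $X$, together with the following *connecting tuples*. The first is

$$
\begin{aligned}
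\tau_5\,e_{k-3}&=\big((a_1,2),(b_2,5),(a_2,1),(c_0,2),(a_0,4)\big)&&\text{for }D_k,\\
\tau_3(\varepsilon)\,e_{k-3}&=\big((a_1,2),(b_2,5),(a_2,1)\big)&&\text{for }F_k,F'_k.
\end{aligned}\tag{4}
$$

The others are

$$\kappa_i:=\tau_4(e_i)\,e_{k-3-i}=\big((a_{i+1},3),(b_{i+2},5),(a_{i+2},1),(c_i,1)\big),\qquad1\le i\le k-3.\tag{5}$$

There are two exceptions.

* We put $T(F_3):=T(F'_3):=\{\tau_4(\varepsilon)\}$.
* For $k=5$, we split $B_2$ into its two words, and replace $\kappa_2$ by the two tuples $\tau_3(e_2)$ and $\tau_3(\varepsilon)1100$.

For a pattern $K\subseteq D_n$, let $H(K)$ be obtained from the cycles $Z(y)$, $y\in K$, by flipping all tuples of $T(K)$. Put $T:=T(D_n)$. Our Hamilton cycle is $H:=H(D_n)$. We number its vertices so that $x_0=[e_n,0]$ and $x_{N-1}=[e_n,m-1]$.

### 2.4. Positions along the cycle

*Signs and offsets.* As $T$ will be shown to be a spanning tree, there are unique functions $\sigma:D_n\to\{1,-1\}$ and $\phi:D_n\to\mathbb Z$ with $\sigma(e_n)=1$ and $\phi(e_n)=0$ such that

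$$(-1)^t\sigma(y)\qquad\text{and}\qquad\phi(y)+\big(\sigma(y)\,t\bmod m\big)\tag{6}$$

are both constant over the edges $(y,t)$ of each tuple in $T$. The *anchor* of $y$ is $[y,0]$ if $\sigma(y)=1$, and $[y,m-1]$ otherwise.

*Lists.* For a pattern $K$, let $s(K)$ be the number of bits before its first hole, or its length if it has no hole. Let $z$ be its root. The *cut edge* of $K$ is $(z,s(K)+4)$ if the first hole is some $F'_k$, and $(z,0)$ otherwise.

Each hole $X$ has a *list*. For size $k\ge6$ it is the following ordering of its parts:

$$
\begin{gathered}
D_k:\ (C_0,R,A_1,A_0),\qquad F_k:\ (R,A_1),\qquad F'_k:\ (A_1,R),\\
\text{where } R:=(A_2,\ C_1,A_3,\ C_2,A_4,\ \dots,\ C_{k-3},A_{k-1},\ B_{k-1},B_{k-2},\dots,B_2).
\end{gathered}\tag{7}
$$

For $k\le5$ the list consists of the individual words of $X$. To order them, take $H(X)$ in $M_k$, direct it so that the cut edge is traversed forward, and read the markers starting after that edge. These are nine fixed lists of at most 42 words each.

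*Classes.* We arrange certain patterns, called *classes*, in an ordered tree with $D_n$ at the top. The children of a class arise by replacing its first hole by the entries of that hole's list. They are ordered as in the list if the root of the class has sign $1$, and in reverse otherwise.

The leaves, read from left to right, give an ordering $y_1,\dots,y_{d_n}$ of $D_n$. We extend it periodically to all integer indices. The key property of the construction is:

$$\text{the anchor of }y_r\text{ is the vertex }x_{mr+\phi(y_r)}.\tag{8}$$

For example, in $M_3$ we obtain:

| $r$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $y_r$ | 101100 | 110100 | 111000 | 110010 | 101010 |
| $\sigma(y_r)$ | $1$ | $-1$ | $-1$ | $1$ | $1$ |
| $\phi(y_r)$ | $2$ | $-9$ | $-5$ | $2$ | $0$ |
| position of anchor | 16 | 19 | 37 | 58 | 70 |

### 2.5. The top-level algorithms

The *pass* of $y_r$ is the subpath of $H$ from the anchor of $y_r$ to the anchor of $y_{r+1}$. Section 4 implements the following subroutines.

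* $\mathrm{Pass}(y_r)$ returns the positions flipped along the pass of $y_r$, and the word $y_{r+1}$. It is not given $r$.
* $\mathrm{Locate}(x)$ returns a word $y$ whose pass contains $x$, and the number of steps from the anchor of $y$ to $x$.
* $\mathrm{Index}(y_r)$ returns $r$ modulo $d_n$, and $\mathrm{Word}(r)$ returns $y_r$.

Below, $\gamma$ is the absolute constant from Lemma 9.

**Generate$(x)$**

* G1. Set $(y,\delta):=\mathrm{Locate}(x)$.
* G2. Call Pass repeatedly, starting with $y$. Discard the first $\delta$ flips and apply the others to $x$ one at a time.

**Rank$(x)$**

* R1. Set $(y,\delta):=\mathrm{Locate}(x)$.
* R2. Return $(m\cdot\mathrm{Index}(y)+\phi(y)+\delta)\bmod N$.

**Unrank$(p)$**

* U1. Set $y:=\mathrm{Word}(\lfloor p/m\rfloor)$.
* U2. Set $r:=\lfloor(p-\phi(y))/m\rfloor-\gamma$ and $y':=\mathrm{Word}(r)$.
* U3. Walk $p-mr-\phi(y')$ steps along $H$ from the anchor of $y'$, and return the vertex reached.

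## 3. Correctness of the algorithm

### 3.1. The cycle factor and the tuples

The partition in the next lemma is due to [MSW18]. We give a proof that also yields the algorithm we need.

**Lemma 4.** *The cycles $Z(y)$, $y\in D_n$, partition the vertices of $G$. One can convert between a vertex $[y,t]$ and the data $y,t$ in time $O(n)$.*

*Proof.* By induction from (1) and (2), the sequence $\pi(y)$ is a permutation, and $\langle y,t\rangle$ arises from $\langle y,t-1\rangle$ by flipping the position given by its $t$th entry. The flip is from 0 to 1 exactly when $t$ is odd. In particular, $\langle y,|y|\rangle=\overline{\langle y,0\rangle}$, so $Z(y)$ is a closed walk in $G$.

View Dyck words as ordered rooted trees. Then $y\mapsto\langle y,0\rangle$ reverses the order of the children at every vertex of odd depth. It is therefore an involution on $D_k$, computable in linear time.

We show by induction that every string $z$ of length $2k$ and weight $k$ or $k+1$ equals some $\langle y,t\rangle$. We have just dealt with $z\in D$. Otherwise there are two cases.

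* If $z$ starts with 0, then $z=0a1z'$ with $\overline a\in D$. Hence $\widetilde a=\langle u,|u|\rangle$ for some $u\in D$. Apply induction to $z'$ and use the third line of (1).
* If $z$ starts with 1, view it as a lattice path, with final height $h\in\{0,2\}$. Its last step from height $h-1$ to $h$ exists and is not its first step. This gives $z=1z'1a$ with $a\in D$, where $\widetilde{z'}$ has final height $2-h$. Apply induction to $\widetilde{z'}$ and use the second line of (1).

There are $\binom{2k+1}{k}=(2k+1)d_k$ such strings, so the representation is unique. This proves the partition for the vertices ending in 0, and complementation gives the rest.

Each step of this induction removes a prefix or suffix in time proportional to its length, provided that reversal and complementation are recorded by a flag. Thus $y$ and $t$ are found in linear time. Conversely, (2) yields $\pi(y)$, and hence $[y,t]$, in linear time. ∎

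**Lemma 5.** *The tuples $\tau_3(w),\tau_4(w),\tau_5$ are flippable. If $\tau$ is flippable and $pq\in D$, then $p\tau q$ is flippable, with links between the corresponding ends of its edges.*

*Proof.* Omitting the common prefix $1\widetilde{\langle w,0\rangle}$, equation (1) gives:

| edge | lower end | upper end |
|---|---|---|
| $(110w010,2)$ | 00110 | 10110 |
| $(110w010,3)$ | 00110 | 01110 |
| $(11100w0,5)$ | 00101 | 00111 |
| $(11010w0,1)$ | 10100 | 10101 |
| $(1w01100,1)$ | 01100 | 11100 |

This verifies $\tau_3(w)$ and $\tau_4(w)$. For $\tau_5$, the upper and lower ends of the five edges, in order, form the cycle
$$110110,\ 100110,\ 100111,\ 100101,\ 110101,\ 110100,\ 111100,\ 011100,\ 011110,\ 010110.$$

The map $y\mapsto pyq$ is a composition of maps $y\mapsto yv$, $y\mapsto vy$ and $y\mapsto1y0$ with $v\in D$. For $0\le t\le|y|$, equation (1) gives
$$\langle yv,t\rangle=\langle y,t\rangle\langle v,0\rangle,\quad \langle vy,|v|+t\rangle=\langle v,|v|\rangle\langle y,t\rangle,\quad\langle1y0,t+1\rangle=1\widetilde{\langle y,t\rangle}1.$$
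All three operations preserve adjacency. The last one exchanges lower and upper ends, which only reverses the reading direction. ∎

### 3.2. $H$ is a Hamilton cycle

**Lemma 6.** *For every pattern $K$, the set $T(K)$ is a spanning tree of $K$. The tree $T(F_k)$ does not use the edge $(f_k,4)$. Each $H(K)$ is a single cycle, so $H$ is a Hamilton cycle of $G$.*

*Proof.* Suppose the first claim holds for all holes of $K$. By induction on the number of holes, (3) takes spanning trees of the disjoint sets $puq$ and joins their roots by a tree. Tuples coming from a hole use only edges whose numbers are positions within that hole, so no edge is used twice. Thus the claim holds for $K$.

For a single hole we use induction on its size $k$. The case $F_3$ is immediate. Otherwise, (4) joins $A_1,B_2,A_2$, and for $D_k$ also $A_0,C_0$. Each $\kappa_i$ then attaches the three new parts $B_{i+2},A_{i+2},C_i$ to $A_{i+1}$. For $k=5$, the tuple $\tau_3(e_2)$ attaches $B_4,A_4$ to $A_3$, and $\tau_3(\varepsilon)1100$ attaches $1110001100$ and $C_2$ to the word $1100101100\in C_1$. Hence the incidence graph is a tree.

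The connecting tuples use distinct edges. On the roots of the parts, these are as follows.

| part | $A_0$ | $A_1$ | $A_i$, $i\ge2$ | $B_2$ | $C_0$ | $C_i$, $i\geq1$ |
|---|---|---|---|---|---|---|
| edge numbers used | 4 | 2 | $\le3$ | 5 | 2 | 1 |
| bits before any hole | $\ge4$ | $\ge6$ | $\ge3$ | $\ge6$ | $\ge2$ | $\ge1$ |

The trees of the parts therefore avoid these edges. For $k=5$ they also avoid $(1100101100,2)$, since $C_1=1100F_3$. For $i\ge3$, the edge $(b_i,5)$ corresponds to $(f_i,4)$, which is unused by induction. The column for $A_1$ shows that $(f_k,4)=(a_1,4)$ remains unused.

Finally, flip the tuples one at a time. Because the incidence graph is a tree, each tuple meets distinct current cycles, in one edge each, and joins them into one cycle. ∎

### 3.3. The position formula

The next two lemmas prove (8).

**Lemma 7.** *The cycle $H$ visits the vertices of $Z(y)$ in forward cyclic order if $\sigma(y)=1$, and in backward order otherwise. If the marker of $y$ is the $r$th marker along $H$, then the anchor of $y$ is reached after $mr+\phi(y)$ steps from $x_0$.*

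*Proof.* Let $(y,t)$ be an edge of a tuple $\tau\in T$, and flip $\tau$ last. This replaces $(y,t)$ by a *detour* through all vertices of those $Z(y')$ for which $\tau$ separates $y'$ from $y$ in the incidence tree. Hence $H$ arises from $Z(y)$ by replacing edges with detours, and it induces a direction on $Z(y)$.

The cycle $H$ traverses the links of $\tau$ either all from lower to upper end, or all from upper to lower end. The lower end of $(y,t)$ is $[y,t-1]$ exactly when $t$ is odd. So the induced directions satisfy the first condition in (6), and they agree with $\sigma$.

Let $g(x_p)$ be $p$ minus $m$ times the number of markers before $x_p$. Since $N=md_n$, the value of $g$ increases by $1-m$ along every marker, including the last edge of $H$. It increases by 1 along every other edge. A detour through $l$ cycles has $lm+1$ edges, of which $l$ are markers, so $g$ also increases by 1 along a detour.

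Let $\phi'(y)$ be the value of $g$ at the anchor of $y$, which is the vertex following its marker. The detour replacing $(y,t)$ ends $\sigma(y)t\bmod m$ steps after the anchor on the directed cycle $Z(y)$. The value of $g$ there is thus $\phi'(y)+(\sigma(y)t\bmod m)$. The first link of this detour also increases $g$ by 1, and it leads to the end of the detour for the next edge of $\tau$. Hence this value is the same for all edges of $\tau$. As $\phi'(e_n)=0$, we get $\phi'=\phi$. ∎

The argument about directions applies equally to every $H(K)$, up to a global reversal.

Let $K=pXq$ be a class with first hole $X$. The *tuples at $K$* are the tuples $p\tau q_0$, where $\tau$ ranges over the connecting tuples of $X$ if $X$ has size at least 6, and over all of $T(X)$ otherwise. They form a spanning tree on the roots of the children of $K$. By (3), $T(K)$ consists of these tuples and the trees of the children.

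**Lemma 8.** *The cycle $H$ traverses the markers in the order $y_1,\dots,y_{d_n}$.*

*Proof.* For a class $K$, direct $H(K)$ so that its cut edge is traversed forward. Let $L(K)$ be the sequence of markers read from just after this edge. The subpath from the first to the last marker of $L(K)$ is the *main path* of $K$.

It suffices to show that $L(K)$ is the concatenation of the sequences $L(K')$ of its children, in the order of the list of its first hole, with $L(K')$ reversed if the roots of $K$ and $K'$ have different signs.

A *port* of $K$ is an edge $(y,t)$ with $y\in K$ that is used by $T\setminus T(K)$. We claim that all ports belong to the root of $K$, and that:

* if the first hole of $K$ is some $F'_k$, the only port is the cut edge;
* otherwise, all ports have numbers at most $s(K)$.

We prove this from the top down. The class $D_n$ has no ports. A child of $K$ receives ports from the tuples at $K$, and it inherits the ports of $K$ if it has the same root. A hole $F'_i$ occurs only as the first hole of a child created by $B_i$. The only port of that child comes from $(b_i,5)$ and is its cut edge. For the other children, the claim follows from the table in the proof of Lemma 6 if the expanded hole has size at least 6. If its size is at most 5, the claim holds because the entire hole is replaced by bits.

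It follows that no main path contains a port. In the first case this is clear. In the second case, the ports lie on the segment $[z,0],\dots,[z,s(K)]$ of the root $z$. This segment is intact in $H(K)$ and precedes the main path.

So the main paths of the children are subpaths of $H(K)$, and Lemma 7 gives their directions. Around each child's cycle, its ports appear in increasing order of their numbers, followed by its main path. The order of the main paths on $H(K)$ therefore depends only on which ends are linked by the tuples at $K$, and on the place of the cut edge. By Lemma 5 we may assume that $K$ is a single hole. For size $k\le5$ the order is correct by definition, so let $k\geq6$.

All edges of $\kappa_i$ have odd numbers. A walk that arrives forward at one of them arrives at its lower end, and continues forward after the next edge of $\kappa_i$. For $i\geq2$, let $W_i$ be the sequence of main paths met by the walk that starts forward after $(a_i,1)$ and stops at the other end of this edge. By (5),
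$$W_{k-1}=(A_{k-1}),\qquad W_i=(B_{i+1},W_{i+1},C_{i-1},A_i)\quad(2\le i\le k-2).$$
Thus $(B_2,W_2)$ is the reverse of $R$.

For $D_k$, the walk from the cut edge reaches $(a_0,4)$ at its upper end. It therefore passes through the tuple (4) in reverse cyclic order. It meets $C_0$, then $W_2$ backward, then $B_2$, $A_1$ and $A_0$.

For $F_k$, the walk reaches $(a_1,2)$ at its upper end. It meets $W_2$ backward, then $B_2$ and $A_1$. For $F'_k$, it starts after $(a_1,4)$, so $A_1$ moves to the front. These are the lists (7). ∎

## 4. Running time and space requirements of the algorithm

We may assume that $n$ exceeds a suitable constant, as the remaining cases can be tabulated.

### 4.1. Moving between classes

We store a class by a pointer to its parent, the list entry that created it, the values of $\sigma$ and $\phi$ at its root, and a linked stack of its holes and their positions. The stack shares its tail with that of the parent. The total size of the holes decreases from parent to child, so the tree of classes has depth at most $n$. We use four facts.

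**(a)** *Any specified child can be constructed in time $O(1)$, and $|\phi(y)|=O(n^2)$ for all $y$.*

By (5) and (6), the roots of the children created by $A_2,A_3,\dots$ all have the same sign $\sigma$, and their offsets increase by $2\sigma$ at each step. Apart from this run, only $O(1)$ tuples separate the root of a class from the root of any child. So the child's values are found in constant time, and the offset changes by $O(n)$.

**(b)** *The classes containing a given word can be computed in time $O(n)$. So can its predecessor and successor, and the first and last word of a given class.*

Compute pointers between matching bits of the word, reading 1 and 0 as opening and closing parentheses. The subword $1u0v$ in the first hole is then split in constant time. Membership of $u$ and $v$ in $E_i$ and $E_j$ is read from their first six bits. This identifies the child. The remaining tasks need at most one ascent and one descent in the tree of classes.

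**(c)** *Each child contains at least an $n^{-2}$ fraction of the words of its parent.*

Every nonempty set $D_k,E_k,F_k$ has size $\Theta(4^k(k+1)^{-3/2})$. Hence the fraction is $\Omega(n^{-3/2})$.

**(d)** *The tree formed by the tuples at $K$ has bounded degree. In it, the roots of consecutive children have distance $O(1)$, and the roots of the first and last child have distance $O(1)$ from the root of $K$.*

This is read from (4), (5) and (7).

**Lemma 9.** *There is a positive integer $\gamma$, independent of $n$, such that $|\phi(y_r)-\phi(y_{r+\delta})|\le\gamma m$ for all $r$ and $1\le\delta\le n^2$. The path from $y_r$ to $y_{r+1}$ in the incidence tree of $T$ can be computed from $y_r$ in time $O(n)$.*

*Proof.* Let $K$ be the smallest class containing $y_r,\dots,y_{r+\delta}$. The two end words lie in different children of $K$. If the range wraps around, then $K=D_n$, and by (c) these are its last and first child.

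Go from $y_r$ through the roots of the classes containing it, up to the child of $K$. Then cross to the root of the child containing $y_{r+\delta}$, and descend in the same way. Each move uses only tuples at one class, and these classes are distinct. So this is the path between the two words in $T$.

Call a class *large* if each of its children has more than $n^2$ words. In any class strictly below $K$ that contains $y_r$, this word is among the last $\delta$ words. If the class is large, then $y_r$ lies in its last child, and by (d) the path uses $O(1)$ tuples at that class. The same holds for $y_{r+\delta}$ and first children. It also holds for $K$ if $K$ is large, since the two children are then consecutive, or last and first.

By (c), a class that is not large has at most $n^4$ words. A hole of size $k$ has at least $2^{k/2}$ words, so the holes of such a class have total size $O(\log n)$. The path therefore involves $O(\log n)$ such classes, with $O(\log n)$ tuples at each. Altogether it has $O(n)$ tuples.

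The tuples at a class $K'$ use edge numbers between $s(K')+1$ and $s(K')+10$, and $s$ does not decrease from parent to child. Hence the absolute differences between successive edge numbers on the path sum to $O(n)$. The second quantity in (6) is constant within a tuple, and changes by $\pm(t-t')$ between edges $(y,t)$ and $(y,t')$ of one word. It thus changes by $O(n)$ along the whole path. At either end it differs from $\phi$ by less than $m$, which proves the inequality.

For $\delta=1$, the argument for large classes applies to all classes. So there are $O(1)$ tuples at each class, and (b) gives the time bound. Here each tuple is recorded only by its type, its position, and the two edges through which the path enters and leaves it. ∎

By Lemmas 7–9, for $1\le\delta\le n^2$,

$$\text{any $\delta$ consecutive passes have between $(\delta-\gamma)m$ and $(\delta+\gamma)m$ edges in total.}\tag{9}$$

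### 4.2. Generation

**Lemma 10.** *Pass and Locate can be implemented in time and space $O(n)$.*

*Proof.* *Pass.* The links on the pass of $y_r$ describe a walk from $y_r$ to $y_{r+1}$ in the incidence tree. If two successive links belonged to the same tuple, the pass would visit a whole cycle $Z(y)$ between them, including its marker. This is impossible, since the only marker of a pass is its last edge. So the walk never backtracks, and it is the path from Lemma 9.

Start at the anchor of $y_r$. Follow the current cycle $Z(y)$ in direction $\sigma(y)$ until the edge of the next tuple on that path, and take the link. After the last link, continue to the anchor of $y_{r+1}$. By (9) there are $O(n)$ steps.

To perform each step in constant time, keep $\pi(y)$ as a doubly linked list. Associate its $t$th entry with the $t$th bit of $y$, and keep pointers between the entries of matching bits. The flips along $Z(y)$ are $(\pi(y),2n+1)$, taken once in $O_n$ and twice in $M_n$.

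It remains to update the list at a link. Each word of $\tau_3(w)$ or $\tau_4(w)$ consists of $w$ and six further bits. By (2), the entries associated with $w$ are $|w|+2-\pi(w)$ in all these words. The other six entries are $1,|w|+2,\dots,|w|+6$, in an arrangement that does not depend on $w$. The words of $\tau_5$ have only six entries.

Passing from $\tau$ to $p\tau q$ applies one common affine map to these entries, and adds entries that are the same for all words of the tuple. Thus a link rearranges six entries by a fixed rule, and flips a prescribed one of these six positions. They are reached from the current entry by $O(1)$ list moves and one matching pointer. So the update takes constant time.

*Locate.* By Lemma 4, write $x=[y,t]$. A tuple containing $y$ is a tuple at a class containing $y$, and $y$ is then the root of a child of that class. By (b) and (d), we can list all these tuples in time $O(n)$.

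Follow $Z(y)$ from $x$ in direction $\sigma(y)$ until the marker or an edge of a tuple is reached. In the first case, $x$ lies on the pass of the predecessor of $y$. In the second case, $x$ lies on a pass that uses a known tuple $\tau$ at a known class $K$. By the proof of Lemma 9, this pass leads out of the last word, or into the first word, of some child $K'$ of $K$. Moreover, the root of $K'$ has distance $O(1)$ from $\tau$ in the tree of tuples at $K$.

By (d) there are $O(1)$ candidate passes. Generate each of them, and detect $x$ by maintaining the Hamming distance to it. In $O_n$, distance $2n+1$ also counts as equality. ∎

### 4.3. Ranking and unranking

On our RAM, integers with $b\le n^{O(1)}$ bits can be multiplied and divided in time $O(b)$; see [Für14]. Fractions are kept unreduced.

For a descendant $K'$ of a class $K$, let $\lambda|K|$ be the number of words of $K$ preceding $K'$, and let $\rho:=|K'|/|K|$. We call $[\lambda,\lambda+\rho)$ the *interval of $K'$ in $K$*. Along a chain of classes, intervals are obtained by composing the maps $\theta\mapsto\lambda+\rho\theta$. We regard a leaf as its own only child.

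A step from a class to a child has *cost* $\omega:=1+\min\{i,k-1-i\}$ if it replaces a hole of size $k\geq6$ by $A_i$, $B_i$ or $C_i$. All other steps have cost 1. By (7), the costs of consecutive children differ by at most 2, and first and last children have cost at most 3.

Along a chain of at most $2n$ steps, the costs sum to $O(n\log n)$. To see this, charge the minimum to the positions of the shorter of $u$ and $v$ in $1u0v$. Whenever a position is charged, the size of the hole containing it at least halves.

**Lemma 11.** *For a chain of at most $2n$ steps with total cost $W$, the numbers $\lambda$ and $\rho$ are fractions with $O(W\log n)$ bits, and can be computed in time $O(W\log^2n)$.*

*Proof.* Consider first one step of cost $\omega$. We may assume that it expands a hole of size $k\geq6$. Reversing the list replaces $\lambda$ by $1-\lambda-\rho$, so we may use the order (7). For $i,j\ge4$ with $i+j=k-1$,
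$$|A_i|=d_{i-1}d_{j-1},\qquad|B_i|=(d_i-d_{i-1})d_{j-1},\qquad|C_i|=d_i(d_j-d_{j-1}).$$
There are $O(1)$ other parts. Their sizes are combinations, with bounded integer coefficients, of numbers $d_b$ with $k-b=O(1)$.

We use the known closed form for partial Catalan convolutions. For $a,b\geq 0$ and $l:=a+b\ge1$,

$$\sum_{h=0}^{a-1}d_h\,d_{l-1-h}=\frac{d_l}2+\frac{(a-b)(a+1)(b+1)}{2l(l+1)}\,d_ad_b.\tag{10}$$

Both sides vanish for $a=0$. By $(h+2)d_{h+1}=(4h+2)d_h$, replacing $(a,b)$ by $(a+1,b-1)$ increases the right side by
$$\frac{(a-b+2)(4a+2)b-(a-b)(a+1)(4b-2)}{2l(l+1)}\,d_ad_{b-1}=d_ad_{b-1},$$
which proves (10).

For each of the letters $A,B,C$, the parts preceding a part of index $i$ have indices in $O(1)$ ranges, whose ends are within $O(1)$ of $0$, $i$ or $k$. The hole has $d_k$ words or $\frac{3k-3}{4k-2}d_k$ words. By (10), both $\lambda$ and $\rho$ are therefore combinations of $O(1)$ ratios
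$$d_ad_b/d_k\qquad\text{with}\quad a\le b,\quad a=O(\omega),\quad0\le k-a-b=O(1),$$
whose coefficients are fractions with $O(\log n)$ bits.

Each such ratio is a product of $a+(k-b)=O(\omega)$ factors $\big(\frac{4h+2}{h+2}\big)^{\pm1}$. Multiplying them along a balanced binary tree gives $O(\omega\log n)$ bits in time $O(\omega\log^2n)$.

For a chain, compose the affine maps along a balanced binary tree. It has $O(\log n)$ levels, each involving $O(W\log n)$ bits in total. ∎

**Lemma 12.** *Index can be implemented in time $O(n\log^3n)$, and Word in time $O(n\log^4n)$.*

*Proof.* For $1\le r\le d_n$, the interval of $y_r$ in $D_n$ is $[(r-1)/d_n,\,r/d_n)$. Index computes it by (b) and Lemma 11 with $W=O(n\log n)$, and returns $1+\lambda/\rho$.

For Word we use the following recursion. Given a class $K$, a fraction $\theta\in[0,1)$ and a power of two $h$, it returns the class $h$ steps below $K$ whose interval in $K$ contains $\theta$.

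**Decode$(K,\theta,h)$**

* D1. Round $\theta$ down to a multiple $\theta'$ of $2^{-\lceil2h\log_2n\rceil}$.
* D2. If $h=1$, find the child $K'$ whose interval contains $\theta'$.
* D3. If $h>1$, set $K_1:=\mathrm{Decode}(K,\theta',h/2)$ and compute its interval $[\lambda,\lambda+\rho)$. Then set $K':=\mathrm{Decode}(K_1,(\theta'-\lambda)/\rho,h/2)$.
* D4. If the interval of $K'$ in $K$ contains $\theta$, return $K'$. Otherwise return the next class at the same depth.

By induction, the interval of $K'$ contains $\theta'$. By (c), all intervals at this depth have length at least $n^{-2h}>\theta-\theta'$. So $\theta$ lies in that interval or in the next one, and D4 is correct.

Word computes $d_n$ by a balanced product and reduces $r$ to the range $1,\dots,d_n$. It then calls $\mathrm{Decode}(D_n,(r-1)/d_n,h)$ with $n\le h<2n$.

To bound the time, we must also account for choices that are later corrected. The $l$th step of the chain is chosen once in D2, and is then changed at most $O(\log n)$ times in D4. A change either moves to the next child, or replaces a last child by a first child. So it alters the cost by at most 2. Let $\hat\omega_l$ be the largest cost that the $l$th step ever has. It exceeds the final cost by $O(\log n)$, and hence $\sum_l\hat\omega_l=O(n\log n)$.

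Consider a call whose steps have $\sum\hat\omega_l=W$. It spends time $O(W\log^2n)$ on intervals. It passes fractions with $O(W\log n)$ bits to its two subcalls, and we charge it for rounding and comparing these fractions. Each of the $O(\log n)$ recursion levels thus takes time $O(n\log^3n)$, apart from D2.

For D2, holes of size at most 5 are trivial. In a list (7), the cost of an entry is within a constant factor of one plus its distance to the nearest of three entries: the first, the last, and $A_{k-1}$. Search from all three with doubling distances until $\theta'$ is enclosed, and finish by binary search. For the $l$th step this examines $O(\log n)$ children of cost $O(\hat\omega_l)$, in time $O(\hat\omega_l\log^3n)$. Summing over $l$ gives $O(n\log^4n)$. ∎

### 4.4. Proof of Theorems 2 and 3

By Lemma 6, $H$ is a Hamilton cycle of $G$.

For generation, group the passes into blocks of $\gamma+1$. By (9) each block has $\Theta(n)$ edges, and by Lemma 10 it is computed in time and space $O(n)$. During initialization, run Locate, and compute the rest of the current pass and the following block. As in [MN20], we buffer the output: while performing the flips of one block, we compute the next block, doing a constant amount of work per flip. This proves property 1.

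Rank is correct by (8). By (b) and Lemmas 10 and 12, it runs in time $O(n\log^3n)$. This proves property 2.

In Unrank, fact (a) shows that $r$ differs from $\lfloor p/m\rfloor$ by $O(n)$, and hence by at most $n^2$. Lemma 9 gives $|\phi(y)-\phi(y')|\le\gamma m$, so
$$0\le p-mr-\phi(y')\le(2\gamma+1)m.$$
By (8), line U3 reaches $x_p$, and by property 1 it takes time $O(n)$. The two calls of Word take time $O(n\log^4n)$. This proves property 3. ∎
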